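# Exact bounds for pattern matching from one generating-series identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Kesner and Ventura proved that, in a λ-calculus with pair patterns, tight type derivations give the exact numbers of beta, substitution and matching steps of head reduction, and the exact size of the result. We give a short, self-contained proof. We collect all typings of a term in a formal series. Substitution of terms is then substitution of series, and each head step divides the series by one letter. The authors' second theorem, on upper bounds and completeness of head reduction, follows from the same identity.

## 1. Introduction

**Known results.** Non-idempotent intersection types go back to Gardner [9], and de Carvalho [8] used them to measure execution time. Building on Bernadet and Graham-Lengrand [5], Accattoli, Graham-Lengrand and Kesner [1] introduced *tight* derivations, which measure evaluation length and result size separately and exactly.

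For pair patterns, Bucciarelli, Kesner and Ronchi Della Rocca [6] characterised head normalisation by typability. Alves, Kesner and Ventura [2] made this quantitative, with a system $\mathscr E$ giving exact bounds and a system $\mathscr U$ giving upper bounds. Their results are Theorems 1 and 2 below.

The proof in [2] is the only previous proof of these theorems that I know. It transforms individual derivations. For each of the two systems it proves substitution, anti-substitution, subject reduction and subject expansion, splitting and reassembling contexts, multisets and counters in each case. Later work on other calculi uses the same scheme [4, 11]. The sequel [3] treats richer patterns, with upper bounds for weak evaluation of closed terms.

**What is new.** The contribution is a simpler proof, for the same calculus and type systems. It rests on three observations.

1. Substitution acts on series as a semiring homomorphism. Distributivity therefore does all the splitting of multisets, contexts and counters.
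2. Subject reduction and subject expansion are the two inclusions of one equation, which takes at most three lines of algebra per rewriting rule.
3. Up to the names of base types, $\mathscr U$ is the part of $\mathscr E$ with size counter zero, so it needs no separate theory of reduction.

The proof has four lemmas and uses no result from [2] or elsewhere.

| Here | What it replaces in [2] |
|---|---|
| Lemma 1 | two substitution and two anti-substitution lemmas |
| Lemma 2 | two subject reduction and two subject expansion proofs, with their inner inductions on lists |
| Lemma 3 | clash-freeness of both systems, and the characterisation of clash-free normal forms |
| Lemma 4 | tight spreading, minimal counters, and tight typability of canonical forms |

Neither confluence nor determinism is needed.

**Credit for the method.** Interpreting terms as power series is Girard's idea [10], developed by Lamarche [13] and by Laird, Manzonetto, McCusker and Pagani [12]. Dal Lago, Fiorillo and Pistone [7] recently used such series, with a formal counting parameter, for probabilistic termination. The outline "invariance under reduction, then normal forms" is the standard one of [1, 2].

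## 2. Definitions and statements

The definitions in this section are those of [2], in lighter notation.

### The calculus

Patterns and terms are
$$p,q ::= x \mid \langle p,q\rangle, \qquad s,t,u,v ::= x \mid \lambda p.t \mid \langle t,u\rangle \mid tu \mid t[p\backslash u].$$
No variable occurs twice in a pattern. Both $\lambda p.t$ and $t[p\backslash u]$ bind the variables $\mathrm{var}(p)$ in $t$. Terms are taken up to renaming of bound variables, and $t\{x\backslash u\}$ is capture-avoiding substitution.

Let $L$ range over possibly empty lists $[p_1\backslash u_1]\cdots[p_k\backslash u_k]$. The *root steps* are
$$
\begin{array}{lrcl}
(\mathsf b) & ((\lambda p.t)L)\,u &\mapsto& t[p\backslash u]L,\\
(\mathsf e) & t[x\backslash u] &\mapsto& t\{x\backslash u\},\\
(\mathsf m) & t[\langle p,q\rangle\backslash \langle u,v\rangle L] &\mapsto& t[p\backslash u][q\backslash v]L.
\end{array}
$$
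Bound names are chosen to prevent capture. In $(\mathsf b)$, $L$ binds no free variable of $u$. In $(\mathsf m)$, $L$ binds no free variable of $t$, and $q$ contains no free variable of $u$. The relation $\to_{\mathsf p}$ allows a root step anywhere in a term.

*Head reduction* $\to$ is defined by recursion on terms. A term is *normal* if it has no head step. Every root step $(\mathsf b)$ is a head step, and so are $(\mathsf e)$ and $(\mathsf m)$ when the displayed $t$ is normal. In addition, a head step $s\to s'$ gives the following head steps of the same kind:

- $\lambda p.s\to\lambda p.s'$ and $s[p\backslash u]\to s'[p\backslash u]$;
- $su\to s'u$, if $s$ is not of the form $(\lambda p.t)L$;
- $t[\langle p,q\rangle\backslash s]\to t[\langle p,q\rangle\backslash s']$, if $t$ is normal.

We write $t\to^{(b,e,m)}u$ for a head sequence with $b$, $e$, $m$ steps of kinds $\mathsf b$, $\mathsf e$, $\mathsf m$.

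*Pure* forms $n$ and *canonical* forms $c$ are
$$n ::= x\mid nu\mid n[\langle p,q\rangle\backslash n'],\qquad c ::= n\mid \lambda p.c\mid\langle t,u\rangle\mid c[\langle p,q\rangle\backslash n].$$
Their sizes are
$$|x|=0,\quad |\langle t,u\rangle|=1,\quad |nu|=|n|+1,\quad |\lambda p.c|=|c|+1,\quad |c[\langle p,q\rangle\backslash n]|=|c|+|n|+1.$$

### The type systems

Types are
$$\sigma,\tau ::= \mathsf N\mid\mathsf M\mid A\times B\mid A\to\sigma,$$
where $A,B$ are finite multisets of types. The types $\mathsf N$ and $\mathsf M$, written $\bullet_{\mathcal N}$ and $\bullet_{\mathcal M}$ in [2], are called *tight*.

A context $\Gamma$ assigns a multiset to each variable, empty for all but finitely many. It is tight if all members of these multisets are tight. We write $\Gamma\Delta$ for pointwise multiset union, $\Gamma|_p$ for the restriction of $\Gamma$ to $\mathrm{var}(p)$, and $\Gamma\setminus p$ for the rest of $\Gamma$.

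We record the counters $(b,e,m,f)$ of a judgement as a *weight* $w=\beta^b\varepsilon^e\mu^m\varphi^f$ in four commuting letters. Adding counters then means multiplying weights. System $\mathscr E$ has eight *ordinary* rules:

$$
\frac{}{x:A\Vdash^{\varepsilon}x:A}\,(\mathsf{pat_v})\qquad
\frac{\Gamma\Vdash^{w}p:A\quad\Delta\Vdash^{w'}q:B}{\Gamma\Delta\Vdash^{\mu ww'}\langle p,q\rangle:[A\times B]}\,(\mathsf{pat_\times})
$$

$$
\frac{}{x:[\sigma]\vdash^{1}x:\sigma}\,(\mathsf{ax})\qquad
\frac{(\Gamma_i\vdash^{w_i}t:\sigma_i)_{1\le i\le k}\quad k\ge0}{\Gamma_1\cdots\Gamma_k\vdash^{w_1\cdots w_k}t:[\sigma_1,\dots,\sigma_k]}\,(\mathsf{many})
$$

$$
\frac{\Gamma\vdash^{w}t:\sigma\quad\Gamma|_p\Vdash^{w'}p:A}{\Gamma\setminus p\vdash^{\beta ww'}\lambda p.t:A\to\sigma}\,(\mathsf{abs})\qquad
\frac{\Gamma\vdash^{w}t:A\to\sigma\quad\Delta\vdash^{w'}u:A}{\Gamma\Delta\vdash^{ww'}tu:\sigma}\,(\mathsf{app})
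$$

$$
\frac{\Gamma\vdash^{w}t:A\quad\Delta\vdash^{w'}u:B}{\Gamma\Delta\vdash^{ww'}\langle t,u\rangle:A\times B}\,(\mathsf{pair})\qquad
\frac{\Gamma\vdash^{w}t:\sigma\quad\Gamma|_p\Vdash^{w'}p:A\quad\Delta\vdash^{w''}u:A}{(\Gamma\setminus p)\Delta\vdash^{ww'w''}t[p\backslash u]:\sigma}\,(\mathsf{match})
$$

It also has four *persistent* rules:

$$
\frac{\Gamma\text{ tight}\quad\Gamma=\Gamma|_{\langle p,q\rangle}}{\Gamma\Vdash^{\varphi}\langle p,q\rangle:[\mathsf N]}\qquad
\frac{\Gamma\vdash^{w}t:\tau\quad\tau\text{ and }\Gamma|_p\text{ tight}}{\Gamma\setminus p\vdash^{\varphi w}\lambda p.t:\mathsf M}\qquad
\frac{\Gamma\vdash^{w}t:\mathsf N}{\Gamma\vdash^{\varphi w}tu:\mathsf N}\qquad
\frac{}{\vdash^{\varphi}\langle t,u\rangle:\mathsf M}
$$

(The arXiv version of [2] misprints a counter of $(\mathsf{pair})$ as $e_t+b_u$. Its prose and proofs use $e_t+e_u$, as we do.)

A *derivation for $t$* ends in $\Gamma\vdash^w t:\sigma$, with $\sigma$ a type rather than a multiset. If one exists, $t$ is *typable*. The derivation is *tight* if $\Gamma$ and $\sigma$ are tight.

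System $\mathscr U$ has a single base type $\bullet$ in place of $\mathsf N$ and $\mathsf M$, only the ordinary rules, and no weights. The size $\mathrm{sz}(\Phi)$ of a derivation is its number of rule instances other than $(\mathsf{many})$.

### The theorems

**Theorem 1 (exact bounds).** For every term $t$ and all $b,e,m,f\ge0$, the following are equivalent.

1. There is a tight $\mathscr E$-derivation for $t$ with counters $(b,e,m,f)$.
2. There is a head sequence $t\to^{(b,e,m)}c$ with $c$ canonical and $|c|=f$.
3. Every maximal head sequence from $t$ is finite and is as in (2).

**Theorem 2 (upper bounds).** For every term $t$, the following are equivalent.

1. $t$ is typable in $\mathscr U$.
2. $t\to_{\mathsf p}^*c$ for some canonical $c$.
3. $t\to^*c$ for some canonical $c$.

Moreover, if $\Phi$ is a $\mathscr U$-derivation for $t$, every head sequence from $t$ has at most $\mathrm{sz}(\Phi)$ steps.

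In Theorem 1, the equivalence (1)⇔(2) is the main result of [2]. We add (3) because the head rules, although called deterministic there, overlap. For example, $z[\langle x,y\rangle\backslash\langle z,z\rangle[z'\backslash z]]$ has both an $\mathsf m$-step and an $\mathsf e$-step. Item (3) shows that such choices do not affect the counts.

## 3. The series of a term

This section rewrites the typing rules as equations.

**Series.** Besides $\beta,\varepsilon,\mu,\varphi$, take a commuting letter $x_\sigma$ for each variable $x$ and type $\sigma$. Put $x_A=\prod_{\sigma\in A}x_\sigma$, with multiplicities, and identify a context $\Gamma$ with the monomial $\prod_x x_{\Gamma(x)}$. Every monomial is then uniquely a product $w\Gamma$ of a weight and a context.

A *series* is a possibly infinite set of monomials, written as a sum. Sum is union, $0$ is the empty set, and the product of two series is the set of pairwise products. Thus $1+1=1$, all infinite sums exist, and products distribute over them.

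A map on series is *additive* if it preserves arbitrary sums. Such a map is determined by its values on monomials. Replacing letters by series defines a *homomorphism*, that is, an additive map that also preserves finite products. A series *avoids* a variable $x$ if no letter $x_\sigma$ occurs in it.

Define
$$[\![t]\!]_\sigma=\sum\{\,w\Gamma \;:\; \Gamma\vdash^w t:\sigma\text{ is derivable in }\mathscr E\,\},\qquad [\![t]\!]_A=\prod_{\sigma\in A}[\![t]\!]_\sigma .$$
By $(\mathsf{many})$, the series $[\![t]\!]_A$ lists exactly the derivable judgements $\Gamma\vdash^w t:A$.

**Binding operators.** Define additive maps $D^p_A$ and $T^p$ by
$$D^p_A(w\Gamma)=w\,(\Gamma\setminus p)\sum\{\,w' \;:\; \Gamma|_p\Vdash^{w'}p:A\,\},$$
$$T^p(w\Gamma)=\begin{cases}w\,(\Gamma\setminus p)&\text{if }\Gamma|_p\text{ is tight},\\0&\text{otherwise.}\end{cases}$$
Each of these operators $O$ only replaces the factor $\Gamma|_p$ of a monomial by a sum of weights. This gives two facts.

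**(A)** If $R$ avoids $\mathrm{var}(p)$, then $O(RS)=R\,O(S)$.

**(B)** $O(S)$ avoids $\mathrm{var}(p)$ and every variable that $S$ avoids.

**The rules as equations.** Listing the possible last rules of a derivation gives the following. Series of abstractions and pairs at types not shown are $0$.

$$[\![x]\!]_\sigma=x_\sigma \tag{1}$$

$$[\![\lambda p.t]\!]_{A\to\sigma}=\beta\,D^p_A[\![t]\!]_\sigma,\qquad [\![\lambda p.t]\!]_{\mathsf M}=\varphi\,T^p\big([\![t]\!]_{\mathsf N}+[\![t]\!]_{\mathsf M}\big) \tag{2}$$

$$[\![\langle t,u\rangle]\!]_{A\times B}=[\![t]\!]_A[\![u]\!]_B,\qquad [\![\langle t,u\rangle]\!]_{\mathsf M}=\varphi \tag{3}$$

$$[\![tu]\!]_\sigma=\sum_A[\![t]\!]_{A\to\sigma}[\![u]\!]_A+\begin{cases}\varphi\,[\![t]\!]_{\mathsf N}&\text{if }\sigma=\mathsf N\\0&\text{otherwise}\end{cases} \tag{4}$$

$$[\![t[p\backslash u]]\!]_\sigma=\sum_A[\![u]\!]_A\,D^p_A[\![t]\!]_\sigma \tag{5}$$

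By (B) and induction on $t$, the series $[\![t]\!]_\sigma$ avoids every variable that is not free in $t$.

In a pair pattern $\langle p,q\rangle$, the variables of $p$ and $q$ are disjoint. The two rules for such patterns therefore say that $D^{\langle p,q\rangle}_{[A\times B]}=\mu D^q_BD^p_A$ and $D^{\langle p,q\rangle}_{[\mathsf N]}=\varphi T^{\langle p,q\rangle}$, and that the operator is $0$ at every other multiset. So (5) becomes

$$[\![t[\langle p,q\rangle\backslash u]]\!]_\sigma=\mu\sum_{A,B}[\![u]\!]_{A\times B}\,D^q_BD^p_A[\![t]\!]_\sigma+\varphi\,[\![u]\!]_{\mathsf N}\,T^{\langle p,q\rangle}[\![t]\!]_\sigma. \tag{6}$$

For a list $L=[p_1\backslash u_1]\cdots[p_k\backslash u_k]$, let $\widehat L$ apply the additive maps $S\mapsto\sum_A[\![u_i]\!]_A D^{p_i}_AS$ in the order $i=1,\dots,k$. By (5) and (A),

$$[\![tL]\!]_\sigma=\widehat L[\![t]\!]_\sigma,\qquad \widehat L(RS)=R\,\widehat L(S)\ \text{ if $R$ avoids the variables bound by $L$.} \tag{7}$$

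Since $\widehat L(0)=0$, we obtain a third fact.

**(C)** Any type of $(\lambda p.t)L$ is an arrow or $\mathsf M$. Any type of $\langle t,u\rangle L$ is a product or $\mathsf M$.

## 4. Proof of Theorem 1

**Lemma 1 (substitution).** Fix $x$ and $u$. Let $\theta$ be the homomorphism that replaces each $x_\tau$ by $[\![u]\!]_\tau$ and fixes all other letters. Then $[\![t\{x\backslash u\}]\!]_\sigma=\theta[\![t]\!]_\sigma$ for all $t$ and $\sigma$.

*Proof.* Use induction on $t$, with its bound variables chosen different from $x$ and not free in $u$. For a variable, the claim is (1).

The right sides of (2)–(5) are built from the series of the immediate subterms using weights, sums, products and binding operators. So it suffices to show that $\theta$ commutes with each binding operator $O$ of a pattern $p$ of $t$.

Write a monomial as $R\Delta$, where $\Delta$ is a context on $\mathrm{var}(p)$ and $R$ avoids $\mathrm{var}(p)$. Then $\theta$ fixes $\Delta$ and $O(\Delta)$, and $\theta(R)$ still avoids $\mathrm{var}(p)$. By (A),
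$$\theta\, O(R\Delta)=\theta(R)\,O(\Delta)=O\,\theta(R\Delta).\qquad\square$$

**Lemma 2 (step identity).** Let $s$ reduce to $s'$ by a root step or a head step. Put $\kappa=\beta$, $\varepsilon$ or $\mu$ according as the step has kind $\mathsf b$, $\mathsf e$ or $\mathsf m$. Then
$$[\![s]\!]_\sigma=\kappa\,[\![s']\!]_\sigma\qquad\text{for all }\sigma.$$

*Proof.* We treat the root steps first.

$(\mathsf b)$ By (C), the second summand of (4) vanishes. By (2), (7) and (5),
$$
\begin{aligned}
[\![((\lambda p.t)L)u]\!]_\sigma
&=\sum_A\widehat L\big(\beta D^p_A[\![t]\!]_\sigma\big)\,[\![u]\!]_A\\
&=\beta\,\widehat L\Big(\sum_A[\![u]\!]_A\,D^p_A[\![t]\!]_\sigma\Big)
=\beta\,[\![t[p\backslash u]L]\!]_\sigma .
\end{aligned}
$$
The middle equality holds because $L$ binds no free variable of $u$.

$(\mathsf e)$ Let $R$ be a monomial avoiding $x$. By $(\mathsf{pat_v})$, $D^x_A(x_BR)$ is $\varepsilon R$ if $A=B$, and $0$ otherwise. So the additive maps $S\mapsto\sum_A[\![u]\!]_AD^x_AS$ and $\varepsilon\theta$ both send $x_BR$ to $\varepsilon[\![u]\!]_BR$, and hence are equal. By (5) and Lemma 1,
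$$[\![t[x\backslash u]]\!]_\sigma=\varepsilon\,\theta[\![t]\!]_\sigma=\varepsilon\,[\![t\{x\backslash u\}]\!]_\sigma .$$

$(\mathsf m)$ By (C), the second summand of (6) vanishes. By (3), (7) and (5),
$$
\begin{aligned}
[\![t[\langle p,q\rangle\backslash\langle u,v\rangle L]]\!]_\sigma
&=\mu\sum_{A,B}\widehat L\big([\![u]\!]_A[\![v]\!]_B\big)\,D^q_BD^p_A[\![t]\!]_\sigma\\
&=\mu\,\widehat L\Big(\sum_B[\![v]\!]_B\,D^q_B\Big(\sum_A[\![u]\!]_A\,D^p_A[\![t]\!]_\sigma\Big)\Big)\\
&=\mu\,[\![t[p\backslash u][q\backslash v]L]\!]_\sigma .
\end{aligned}
$$
In the middle equality, $D^q_BD^p_A[\![t]\!]_\sigma$ moves inside $\widehat L$ by (B) and (7), since $L$ binds no free variable of $t$. Then $[\![u]\!]_A$ moves inside $D^q_B$ by (A), since $q$ contains no free variable of $u$.

It remains to pass from a step in $s$ to a step in $\lambda p.s$, $su$, $s[p\backslash u]$ or $t[\langle p,q\rangle\backslash s]$. Use (2), (4), (5) or (6), respectively. Each summand contains exactly one factor $[\![s]\!]_\tau$, possibly under a binding operator. By (A), exactly one factor $\kappa$ comes out. $\square$

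**Lemma 3.** A typable normal term is canonical.

*Proof.* By the grammar, a canonical form that is not pure has the form $(\lambda p.t)L$ or $\langle t,u\rangle L$.

We use induction on the term. Variables and pairs are canonical. If $\lambda p.s$ is typable and normal, so is $s$, and the induction hypothesis applies.

Suppose $su$ is typable and normal. Since $(\mathsf b)$ does not apply, $s$ is not of the form $(\lambda p.t)L$, and hence $s$ is normal. By (4), $s$ has an arrow type or type $\mathsf N$. So $s$ is canonical by induction, and pure by (C). Thus $su$ is pure.

Suppose $s[p\backslash u]$ is typable and normal. Then $s$ is typable and normal, hence canonical. Since $(\mathsf e)$ does not apply, $p$ is a pair pattern, and hence $u$ is normal. By (6), $u$ has a product type or type $\mathsf N$, so it is canonical by induction. It is not an abstraction followed by a list, by (C). It is not a pair followed by a list, since $(\mathsf m)$ does not apply. So $u$ is pure and $s[p\backslash u]$ is canonical. $\square$

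Let $T$ be the homomorphism that fixes weights and sends each letter $x_\sigma$ to $1$ if $\sigma$ is tight, and to $0$ otherwise. Thus $T(w\Gamma)$ is $w$ if $\Gamma$ is tight, and $0$ otherwise. It follows that $T\,T^p=T$, and that
$$W(t)=T\big([\![t]\!]_{\mathsf N}+[\![t]\!]_{\mathsf M}\big)$$
is exactly the set of weights of tight derivations for $t$.

**Lemma 4.** If $c$ is canonical, then $W(c)=\varphi^{|c|}$. If $c$ is pure, then also $T[\![c]\!]_{\mathsf N}=\varphi^{|c|}$, and $T[\![c]\!]_\sigma=0$ for every non-tight $\sigma$.

*Proof.* Use induction on $c$, applying $T$ to the equations.

- For a variable, the claims follow from (1) and $1+1=1$.
- For a pair, (3) gives $W(c)=\varphi$.
- For $c=\lambda p.c'$, (2) gives $W(c)=\varphi\,W(c')$.
- For $c=nu$, the sum over $A$ in (4) is sent to $0$, because arrow types are not tight. So $T[\![c]\!]_\sigma$ is $\varphi^{|n|+1}$ for $\sigma=\mathsf N$, and $0$ otherwise.
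- For $c=c'[\langle p,q\rangle\backslash n]$, the sum over $A,B$ in (6) is sent to $0$, because product types are not tight. So $T[\![c]\!]_\sigma=\varphi^{|n|+1}\,T[\![c']\!]_\sigma$ for all $\sigma$. The claims follow from those for $c'$, which is pure if $c$ is. $\square$

**Proof of Theorem 1.** By Lemma 2,
$$t\to^{(b,e,m)}u\quad\text{implies}\quad[\![t]\!]_\sigma=\beta^b\varepsilon^e\mu^m\,[\![u]\!]_\sigma\ \text{ for all }\sigma. \tag{8}$$
So $\beta^b\varepsilon^e\mu^m$ divides the weight of every derivation for $t$, and $u$ is typable if $t$ is. Together with Lemma 3, this gives:

**(D)** If $t$ has a derivation with counters $(b_0,e_0,m_0,f_0)$, tight or not, then every head sequence from $t$ has at most $b_0+e_0+m_0$ steps, and every maximal one ends in a canonical form.

Applying $T$ to (8) and using Lemma 4 gives, for canonical $c$,
$$t\to^{(b,e,m)}c\quad\text{implies}\quad W(t)=\beta^b\varepsilon^e\mu^m\varphi^{|c|}. \tag{9}$$
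This shows that item 2 implies item 1.

Now assume item 1. By (D), any maximal head sequence has the form $t\to^{(b',e',m')}c$ with $c$ canonical. By (9), the only weight of a tight derivation for $t$ is $\beta^{b'}\varepsilon^{e'}\mu^{m'}\varphi^{|c|}$. Hence $(b',e',m',|c|)=(b,e,m,f)$, which is item 3.

Finally, item 3 implies item 2 because a maximal sequence exists. $\blacksquare$

## 5. Proof of Theorem 2

Call an $\mathscr E$-derivation *ordinary* if it uses only ordinary rules. Equivalently, $\varphi$ does not divide its weight. Reading $\bullet$ as $\mathsf N$ and inserting weights turns a $\mathscr U$-derivation into an ordinary one. Conversely, renaming $\mathsf N$ and $\mathsf M$ to $\bullet$ and erasing weights turns an ordinary derivation into a $\mathscr U$-derivation.

**Item 1 implies item 3 and the bound.** View $\Phi$ as an ordinary derivation. Its counters $b,e,m$ count the instances of $(\mathsf{abs})$, $(\mathsf{pat_v})$ and $(\mathsf{pat_\times})$, so $b+e+m\le\mathrm{sz}(\Phi)$. Now apply (D).

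**Item 3 implies item 2.** Every head step is a $\to_{\mathsf p}$ step.

**Item 2 implies item 1.** By Lemma 2, the two sides of a root step have ordinary derivations with the same pairs $(\Gamma,\sigma)$. This remains true inside any larger term, since a rule depends on a subterm only through the contexts and types assigned to it. So it suffices to type canonical forms in $\mathscr U$.

We show by simultaneous induction that a canonical form has some type, and that a pure form has every type, each in a suitable context. Note that for any $\Gamma$ and $p$, the two ordinary pattern rules derive $\Gamma|_p\Vdash p:A$ for some $A$.

- A variable has every type, and a pair has type $[\,]\times[\,]$.
- The term $nu$ has any type $\sigma$, because $n$ has type $[\,]\to\sigma$.
- Suppose $\Gamma\vdash c:\sigma$, and choose $A$ with $\Gamma|_p\Vdash p:A$. Then $\lambda p.c$ has type $A\to\sigma$. Also $c[p\backslash n]$ has type $\sigma$, because $n$ has every type in $A$. $\blacksquare$

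**Length plus size.** The abstract of [2] announces a bound on length plus size, although its theorem on $\mathscr U$ states only the length bound. The same calculation gives the stronger form.

**Proposition 3.** If $\Phi$ is a $\mathscr U$-derivation for $t$, and $t$ reaches a canonical form $c$ in $k$ head steps, then $k+|c|\le\mathrm{sz}(\Phi)$.

*Proof.* Give $(\mathsf{app})$ and $(\mathsf{pair})$ an extra factor $\zeta$, a fifth weight letter. This multiplies the sum over $A$ in (4) and the first right side in (3) by $\zeta$. Lemmas 1 and 2 hold with the same proofs, now with $\kappa=\beta\zeta$, $\varepsilon$, $\mu\zeta$.

The weight of $\Phi$ has degree at most $\mathrm{sz}(\Phi)$. Hence $c$ has an ordinary derivation whose weight has degree at most $\mathrm{sz}(\Phi)-k$.

On the other hand, the weight of any ordinary derivation for $c$ has degree at least $|c|$, by induction on $c$. An abstraction, application, pair or matching contributes a factor $\beta$, $\zeta$, $\zeta$ or $\mu$, respectively. Each subterm used in the recursive definition of $|c|$ has its own subderivation. For the argument of a matching, this is because a pair pattern receives a singleton multiset. $\square$
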